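\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\shape}[1]{\mathcal{S}(#1)}
\newcommand{\hxi}{\hat{\xi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[A short proof of the continuity of the shape]{A short proof of the continuity of the asymptotic shape of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43.}

\begin{abstract}
We give a short proof that the asymptotic shape of the supercritical contact process on $\Zd$, $d\ge1$, depends continuously on the infection rate, a theorem of Garet, Marchand and Th\'eret. The proof shows that the dependence is locally Lipschitz.
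\end{abstract}

\maketitle

\section{Introduction}

In the contact process on $\Zd$, each infected site recovers at rate $1$ and transmits the infection to each of its neighbors at rate $\lambda$. An infection started at the origin has a positive chance to last forever exactly when $\lambda$ exceeds a critical value $\lambda_c\in(0,+\infty)$.

When it does last forever, the set of sites visited by time $t$, rescaled by $1/t$, converges to the unit ball $\shape{\lambda}$ of a deterministic norm $\mu_\lambda$. This shape theorem is due to Durrett and Griffeath~\cite{DG} for large $\lambda$. It was extended to all $\lambda>\lambda_c$ by Bezuidenhout and Grimmett~\cite{BG90} and Durrett~\cite{Durrett}, and to random environments by Garet and Marchand~\cite{GM}.

Garet, Marchand and Th\'eret~\cite{GMT} proved that $\mu_\lambda$ is continuous in $\lambda$, uniformly on $\mathbb S^{d-1}=\{x\in\Rd:\ \|x\|_1=1\}$. This note gives a simpler proof of their theorem, with a stronger conclusion.

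\begin{theorem}\label{main}
Let $d\ge1$ and $\lambda_0>\lambda_c$. There exists $C=C(d,\lambda_0)<+\infty$ such that
$$\forall \lambda,\lambda'\ge\lambda_0\qquad \sup_{x\in\mathbb S^{d-1}}|\mu_{\lambda'}(x)-\mu_\lambda(x)|\le C\,|\lambda'-\lambda|.$$
In particular, for every $\lambda>\lambda_c$, this supremum tends to $0$ as $\lambda'\to\lambda$.
\end{theorem}

Since $\shape{\lambda}$ has radius $1/\mu_\lambda(x)$ in the direction $x\in\mathbb S^{d-1}$, the map $\lambda\mapsto\shape{\lambda}$ is then locally Lipschitz on $(\lambda_c,+\infty)$ for the Hausdorff distance.

The proof in~\cite{GMT} is, to our knowledge, the only earlier one in general dimension; for $d=1$ the question reduces to the continuity of the edge speed, see Liggett~\cite[Chapter~VI]{Liggett85}. It consists of two separate arguments. Left-continuity relies on the essential hitting times of~\cite{GM}, with their moment bounds and almost subadditivity. Right-continuity adapts the block construction and the Peierls argument behind the large deviation estimates of~\cite{GMld}. We need none of these tools, and a single inequality handles both sides.

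For the chemical distance in Bernoulli percolation, Lipschitz continuity of the time constant was obtained by Cerf and Dembin~\cite{CD} through a multiscale renormalization. Can, Nakajima and Nguyen~\cite{CNN} then gave a proof based on Russo's formula, which Dubin and Gorski~\cite{DuG} adapted to continuum percolation. In these works the main task is to control detours around a geodesic.

We also start from Russo's formula, but apply it to the probability that $x$ is infected at time $t$, so that no geodesic appears. As in Swart~\cite{Swart} and Sturm and Swart~\cite{SS}, who studied the exponential growth rate, we differentiate in the recovery rate. The derivative involves the event that two independent contact processes, run for times $s$ and $t-s$, share exactly one site. Our main observation is that, after integrating in $t$, one can regroup the terms so that both processes run \emph{forward together}. Each time they share a site, they have a fixed chance of sharing at least two sites from then on, apart from a bounded amount of time. So they share exactly one site for a bounded expected time, and this bound yields the Lipschitz constant.

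Section~2 sets the notation and states the two classical results that we use, both of which concern a single value of the parameter. Section~3 bounds the expected time just described, and Section~4 deduces Theorem~\ref{main}.

\section{Notation and known results}

\subsection{Graphical construction}

Slowing time down by a factor $\lambda$ turns the process into one with infection rate $1$ and recovery rate $\delta=1/\lambda$. We use this parametrization from now on. The supercritical phase is $0<\delta<\delta_c=1/\lambda_c$.

We use the construction of Harris~\cite{Harris}. Under $\P_\delta$, each edge of $\Zd$ carries a Poisson process of infection marks of rate $1$, and each site carries a Poisson process of recovery marks of rate $\delta$, all independent. An open path moves forward in time, may cross an edge at an infection mark, and avoids recovery marks. For $A\subset\Zd$, let $\xi^A_t$ be the set of sites $y$ such that an open path joins $A\times\{0\}$ to $(y,t)$. We write $\xi^x_t$ for $\xi^{\{x\}}_t$, and set
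$$\tau^A=\inf\{t\ge0:\ \xi^A_t=\varnothing\},\qquad \rho(\delta)=\P_\delta(\tau^0=+\infty).$$
We let $\P_\delta$ also carry a second, independent copy of the construction, whose objects are marked with a hat.

For finite $A$, the process $\xi^A$ is right-continuous and jumps finitely often in bounded time intervals. We use the following basic properties, see~\cite[Part~I]{Liggett99}.
\begin{itemize}
\item \emph{Monotonicity.} The set $\xi^A_t$ increases with $A$ and decreases when recovery marks are added. In particular, $\rho$ is non-increasing.
\item \emph{Harris--FKG inequality.} Two events that are increasing in the infection marks and decreasing in the recovery marks are positively correlated.
\item \emph{Duality.} By time reversal, for all $A,B\subset\Zd$,
\begin{equation}\label{duality}
\P_\delta(\xi^A_t\cap B\ne\varnothing)=\P_\delta(A\cap\xi^B_t\ne\varnothing).
\end{equation}
This remains true if open paths are confined to a box.
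\end{itemize}

\subsection{Shape theorem and extinction probability}

The visited region and the coupled region are
$$H_t=\bigcup_{s\le t}\xi^0_s\qquad\text{and}\qquad K_t=\{x\in\Zd:\ x\in\xi^0_t\iff x\in\xi^{\Zd}_t\}.$$

\begin{prop}\label{known}
Let $0<\delta<\delta_c$.
\begin{itemize}
\item \textup{(Shape theorem, \cite{DG,BG90,Durrett}; see also \cite[Theorem~3]{GM}.)} There is a norm $m_\delta$ on $\Rd$ such that for every $\varepsilon\in(0,1)$, almost surely on $\{\tau^0=+\infty\}$, for all large $t$,
\begin{equation}\label{shape}
\Zd\cap\{m_\delta\le(1-\varepsilon)t\}\subset H_t\cap K_t\subset H_t\subset\{m_\delta\le(1+\varepsilon)t\}.
\end{equation}
\item \textup{(\cite[Part~I, Theorem~2.30]{Liggett99}.)} There are $c>0$ and $q\in(0,1)$ such that for every finite $A\subset\Zd$,
\begin{equation}\label{extinction}
\P_\delta(\tau^A<+\infty)\le c\,(1-q)^{|A|}.
\end{equation}
\end{itemize}
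\end{prop}

By monotonicity, $m_\delta(x)$ is non-decreasing in $\delta$. Undoing the time change gives
\begin{equation}\label{timechange}
\mu_{1/\delta}=\delta\,m_\delta.
\end{equation}
The norm $m_\delta$ can be read off from infection probabilities, with no conditioning on survival:

\begin{coro}\label{threshold}
Let $0<\delta<\delta_c$, $x\in\Zd$ and $t>0$. Then
\begin{align*}
\lim_{n\to+\infty}\P_\delta(nx\in\xi^0_{nt})&=0&&\text{if }t<m_\delta(x),\\
\liminf_{n\to+\infty}\P_\delta(nx\in\xi^0_{nt})&\ge\rho(\delta)^2&&\text{if }t>m_\delta(x).
\end{align*}
\end{coro}

\begin{proof}
If $t<m_\delta(x)$, then almost surely $nx\notin\xi^0_{nt}$ for large $n$: this is clear if the process dies out, and follows from~\eqref{shape} otherwise.

If $t>m_\delta(x)$, then by~\eqref{shape}, almost surely on $\{\tau^0=+\infty\}$, we have $nx\in K_{nt}$ for large $n$. With the Harris--FKG inequality, this gives
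\begin{align*}
\P_\delta(nx\in\xi^0_{nt})&\ge\P_\delta(\tau^0=+\infty,\ nx\in\xi^{\Zd}_{nt})-o(1)\\
&\ge\rho(\delta)\,\P_\delta(nx\in\xi^{\Zd}_{nt})-o(1).
\end{align*}
By~\eqref{duality}, the last probability equals $\P_\delta(\xi^{nx}_{nt}\ne\varnothing)\ge\rho(\delta)$.
\end{proof}

\section{Intersection of two independent processes}

Fix $\delta_0\in(0,\delta_c)$. In this section we show that two independent contact processes share exactly one site for a bounded expected time, uniformly in their finite initial sets and in $\delta\le\delta_0$. We first start both at the origin, and consider
$$Z=\int_0^{+\infty}\1_{\{|\xi^0_t\cap\hxi^0_t|\le1\}}\,dt.$$
To control $Z$, we compare with full occupancy inside the coupled region. This is a familiar device, used for a similar purpose by V\"ollering~\cite{Vollering}.

\begin{lemma}\label{escape}
There exist $M,p>0$ such that $\P_\delta(Z\le M)\ge p$ for every $\delta\in(0,\delta_0]$.
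\end{lemma}

\begin{proof}
Adding recovery marks can only increase $Z$, so it is enough to prove that $\P(Z<+\infty)>0$ for $\P=\P_{\delta_0}$.

Set $I_t=\xi^{\Zd}_t\cap\hxi^{\Zd}_t$, and take $c,q$ from~\eqref{extinction}. Let $\Pi$ and $\hat\Pi$ be random subsets of $\Zd$, independent of each other and of the marks, containing each site independently with probability $q$. By~\eqref{duality} and~\eqref{extinction}, for every finite $F\subset\Zd$,
$$\P(\xi^{\Zd}_t\cap F=\varnothing)=\P(\xi^F_t=\varnothing)\le c\,\P(\Pi\cap F=\varnothing).$$
Apply this conditionally to the set $\hxi^{\Zd}_t\cap F$, and then, for the second copy, to the set $\Pi\cap F$:
\begin{align*}
\P(I_t\cap F=\varnothing)&\le c\,\P(\Pi\cap\hxi^{\Zd}_t\cap F=\varnothing)\\
&\le c^2\,\P(\Pi\cap\hat\Pi\cap F=\varnothing)=c^2(1-q^2)^{|F|}.
\end{align*}
Let $F_t=\{(k,0,\dots,0)\in\Zd:\ 1\le k\le\sqrt t\}$. The function $t\mapsto(1-q^2)^{\lfloor\sqrt t\rfloor}$ is integrable. So by Fubini's theorem, almost surely, $I_t$ meets both of the disjoint sets $F_t$ and $-F_t$ for all $t$ outside a set of finite Lebesgue measure.

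With probability $\rho(\delta_0)^2>0$, both $\xi^0$ and $\hxi^0$ survive. Almost surely on this event, \eqref{shape} shows that for large $t$ the sets $F_t$ and $-F_t$ lie in $K_t\cap\hat K_t$, where $\xi^0_t\cap\hxi^0_t$ coincides with $I_t$. Hence $Z<+\infty$ almost surely on this event.
\end{proof}

A standard restart argument now gives the announced bound.

\begin{lemma}\label{green}
Let $G=M/p$. For every $\delta\in(0,\delta_0]$ and all finite $A,B\subset\Zd$,
$$\int_0^{+\infty}\P_\delta\big(|\xi^A_t\cap\hxi^B_t|=1\big)\,dt\le G.$$
\end{lemma}

\begin{proof}
For $t\in[0,+\infty]$ and integers $k\ge0$, set
$$\ell_t=\int_0^t\1_{\{|\xi^A_s\cap\hxi^B_s|=1\}}\,ds\qquad\text{and}\qquad\sigma_k=\inf\{t\ge0:\ \ell_t>kM\}.$$
The stopping time $\sigma_k$ is finite exactly when $\ell_\infty>kM$. In that case $\ell_{\sigma_k}=kM$ and, by right-continuity, the two processes share exactly one site $y$ at time $\sigma_k$.

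The descendants of $(y,\sigma_k)$ in the two constructions stay inside $\xi^A$ and $\hxi^B$ respectively. By the strong Markov property, given the past, they form a translate of a copy of $(\xi^0,\hxi^0)$. The value of $Z$ for this copy is an upper bound for $\ell_\infty-\ell_{\sigma_k}$. Lemma~\ref{escape} therefore gives
$$\P_\delta(\ell_\infty>(k+1)M)\le(1-p)\,\P_\delta(\ell_\infty>kM),$$
so that $\E_\delta(\ell_\infty)\le M\sum_{k\ge0}(1-p)^k=G$.
\end{proof}

\section{Lipschitz continuity}

In this section we compare two recovery rates and prove Theorem~\ref{main}. For $x\in\Zd$ and $s,u\ge0$, set
$$g^x_\delta(s,u)=\P_\delta\big(|\xi^0_s\cap\hxi^x_u|=1\big).$$
The next lemma is Russo's formula for the contact process (compare \cite{BG91,Swart,SS}). We include its proof for completeness.

\begin{lemma}\label{russo}
For $0<a<b$, $x\in\Zd$ and $t\ge0$,
$$\P_a(x\in\xi^0_t)-\P_b(x\in\xi^0_t)=\int_a^b\!\int_0^t g^x_\delta(s,t-s)\,ds\,d\delta.$$
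\end{lemma}

\begin{proof}
First confine all open paths to a finite box containing $0$ and $x$. The generator is then a finite matrix $L_\delta=L_0+\delta R$, where
$$Rf(A)=\sum_{y\in A}\big(f(A\setminus\{y\})-f(A)\big).$$
Take $f(A)=\1_{\{x\in A\}}$. By~\eqref{duality}, $e^{uL_\delta}f(A)=\P_\delta(A\cap\hxi^x_u\ne\varnothing)$. Removing $y$ from $A$ destroys this event exactly when $A\cap\hxi^x_u=\{y\}$, so
$$Re^{uL_\delta}f(A)=-\P_\delta\big(|A\cap\hxi^x_u|=1\big).$$
The formula for the derivative of a matrix exponential now reads
$$\frac{d}{d\delta}\,\P_\delta(x\in\xi^0_t)=\int_0^t\big(e^{sL_\delta}Re^{(t-s)L_\delta}f\big)(\{0\})\,ds=-\int_0^tg^x_\delta(s,t-s)\,ds.$$
Integrate over $\delta\in[a,b]$, and let the box increase to $\Zd$. Since $\xi^0$ and $\hxi^x$ visit finitely many sites by time $t$, each probability converges to its unconfined version, and we conclude by bounded convergence.
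\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta_0=1/\lambda_0$, let $G$ be given by Lemma~\ref{green}, and let $x\in\Zd$. For $\delta\le\delta_0$ and $h\ge0$, the Markov property of $\xi^0$ at time $h$ and Lemma~\ref{green}, with $A=\xi^0_h$ and $B=\{x\}$, give
$$\int_0^{+\infty}g^x_\delta(h+r,r)\,dr\le G.$$
Exchanging the roles of the two processes gives the same bound for $g^x_\delta(r,h+r)$. For $T\ge0$, the triangle $\{s,u\ge0:\ s+u\le T\}$ lies in the strip $\{s,u\ge0:\ |s-u|\le T\}$, so
\begin{align*}
\int_0^T\!\int_0^tg^x_\delta(s,t-s)\,ds\,dt
&\le\int_0^T\!\int_0^{+\infty}\big(g^x_\delta(h+r,r)+g^x_\delta(r,h+r)\big)\,dr\,dh\\
&\le2GT.
\end{align*}
Let $0<a<b\le\delta_0$. By Lemma~\ref{russo}, for all $x\in\Zd$ and $T\ge0$,
\begin{equation}\label{key}
\int_0^T\big(\P_a(x\in\xi^0_t)-\P_b(x\in\xi^0_t)\big)\,dt\le2G\,(b-a)\,T.
\end{equation}

Apply~\eqref{key} to the site $nx$ with $T=n\,m_b(x)$, and rescale time by $n$:
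$$\int_0^{m_b(x)}\P_a(nx\in\xi^0_{nt})\,dt\le\int_0^{m_b(x)}\P_b(nx\in\xi^0_{nt})\,dt+2G\,(b-a)\,m_b(x).$$
Let $n\to+\infty$ and use Corollary~\ref{threshold}. The integral on the right tends to $0$ by bounded convergence. On the left, Fatou's lemma on the interval $(m_a(x),m_b(x))$ yields
$$\rho(a)^2\,\big(m_b(x)-m_a(x)\big)\le2G\,(b-a)\,m_b(x).$$
As norms are homogeneous and continuous, this inequality extends to all $x\in\Rd$.

Finally, let $\lambda_0\le\lambda<\lambda'$, and take $a=1/\lambda'$ and $b=1/\lambda$. By~\eqref{timechange} and the monotonicity of $m_\delta$ and $\rho(\delta)$,
\begin{align*}
0\le\mu_\lambda(x)-\mu_{\lambda'}(x)&=(b-a)\,m_b(x)+a\,\big(m_b(x)-m_a(x)\big)\\
&\le\Big(1+\frac{2G\delta_0}{\rho(\delta_0)^2}\Big)\,(b-a)\,m_{\delta_0}(x).
\end{align*}
Since $b-a\le(\lambda'-\lambda)/\lambda_0^2$ and $m_{\delta_0}$ is bounded on $\mathbb S^{d-1}$, the theorem follows.
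\end{proof}

\end{document}
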